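\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sn}{S^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IB}{\mathcal{IB}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sections of $\lam$-intersection bodies]
{Restriction of Cosine Transforms and Sections of
$\lam$-Intersection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A12; Secondary 52A38}
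\keywords{Cosine transforms, spherical Radon transforms,
intersection bodies}

\begin{abstract}
B.~Rubin proved that the generalized cosine transform of a
non-negative measure, when continuous, restricts to a transform of the
same kind on a subsphere. He deduced that $m$-dimensional central
sections of $\lam$-intersection bodies are $\lam$-intersection bodies
for all $\lam<m$, $\lam\neq0$. We derive both theorems from a linear
change of variables and the convergence theorems for the Lebesgue
integral. The proof uses no Fourier transform, spherical harmonics,
inversion formula, or approximation by smooth bodies. It needs no
separate treatment of negative even $\lam$, and it gives the measure
that generates the section by an explicit formula.
\end{abstract}

\maketitle

\centerline{Contents}
\medskip

1. Introduction.

2. Preliminaries.

3. Restriction theorems.

4. $\lam$-intersection bodies.

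5. Appendix.

\section{Introduction}

The intersection body of a star body, defined by Lutwak \cite{Lu},
records the volumes of its central hyperplane sections. A basic
property of the resulting class of bodies is its stability under
passage to central sections; see Fallert, Goodey, and Weil \cite{FGW}.
Rubin \cite{R} extended this property to a one-parameter family of
classes by means of a restriction theorem for generalized cosine
transforms. Our purpose is to give a short proof of these results in
the full range of parameters.

Let $\K^n$ be the set of origin-symmetric star bodies in $\R^n$. The
radial function $\rho_K$ of $K\in\K^n$ is positive and continuous on
$\sn$, and the Minkowski functional is
$\|x\|_K=|x|/\rho_K(x/|x|)$. We write $G_{n,m}$ for the set of
$m$-dimensional linear subspaces of $\R^n$. The following notion is
due to Koldobsky.

\begin{definition}\label{d1} \cite{K}
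Let $1\le k<n$ and $K,L\in\K^n$. The body $K$ is the $k$-intersection
body of $L$ if $\vol_k(K\cap\xi)=\vol_{n-k}(L\cap\xi^\perp)$ for all
$\xi\in G_{n,k}$.
\end{definition}

To replace $k$ by a real number $\lam$, one uses the operator $C_\lam$
on $\sn$ with kernel $|\theta\cdot u|^{-\lam}/\Gamma((1-\lam)/2)$,
continued analytically in $\lam$; see Section 2.2.

\begin{definition}\label{d2} \cite[Definitions 5.4 and 5.7]{R}
Let $\lam<n$, $\lam\ne0$, and $K,L\in\K^n$. We call $K$ a
$\lam$-intersection body, and write $K\in\I^n_\lam$, if
$\rho_K^\lam=C_\lam\mu$ for a finite even measure $\mu\ge0$ on $\sn$.
We write $K=\IB_\lam(L)$ if
$\rho_K^\lam=b_{\lam,n}C_\lam\rho_L^{n-\lam}$, where $b_{\lam,n}>0$ is
the normalizing constant \eqref{b}.
\end{definition}

For $\lam=k$ this is Koldobsky's class of $k$-intersection bodies, and
for $\lam=-p<0$ it consists of the unit balls of $n$-dimensional
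subspaces of $L_p$; see \cite[Section 5.1]{R}. The theorem on sections
reads as follows.

\begin{theorem}\label{main} \cite[Theorem 5.12]{R}
Let $1<m<n$, $\eta\in G_{n,m}$, $\lam<m$, $\lam\neq0$.

{\rm (i)} If $K\in\I^n_\lam$, then $K\cap\eta\in\I^m_\lam$ in $\eta$.

{\rm (ii)} If $K=\IB_\lam(L)$, then $K\cap\eta=\IB_\lam(\tilde L)$ in
$\eta$, where
\begin{equation}\label{L}
\rho_{\tilde L}^{m-\lam}(u)=\frac{b_{\lam,n}}{b_{\lam,m}}
\int_{\eta^\perp}\|u+z\|_L^{\lam-n}\,dz,\qquad u\in\sn\cap\eta.
\end{equation}
\end{theorem}

The difficulty lies in the range $\lam\ge1$. There $C_\lam\mu$ is
defined only by duality, and the subsphere $\sn\cap\eta$ has measure
zero. E.~Milman \cite[Proposition 3.17]{Mi} proved (i) for positive
integers $\lam$, using Koldobsky's Fourier-analytic characterization
and approximation. The proof in \cite{R} first treats smooth densities
and then regularizes $\mu$ by the Poisson integral. To get a limit, it
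inverts the cosine transform by spherical harmonics, invokes weak
completeness of the space of distributions, and represents a positive
distribution by a measure. For $\lam=-2,-4,\dots$ the transform is not
invertible, and a second argument is given.

The work closest to ours is that of Kalton and Zymonopoulou
\cite[Section 2]{KZ}, which builds on \cite{KK}. For $\lam>0$ they
characterize $\I^n_\lam$ by an identity for the expectations of
$\|\cdot\|_K^{-\lam}$ under centered Gaussian laws. They also remark,
without proof, that the identity persists for degenerate laws of rank
greater than $\lam$. These two facts imply (i) for $\lam>0$. However,
the passage from Gaussians back to the definition of $\I^m_\lam$
requires a uniqueness lemma for tempered distributions and a further
Fourier-analytic smoothing argument
\cite[Lemma 2.1, Proposition 2.2]{KZ}.

We keep the idea of letting a Gaussian degenerate, but take the test
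function to be Gaussian only across $\eta$ and arbitrary along $\eta$.
The limiting identity is then the very definition of the desired
conclusion, so nothing has to be inverted or reconstructed. The same
identity yields (i) and (ii) for both signs of $\lam$.

\medskip
{\bf Contents of the paper.} Section 2 fixes the normalization and
contains two computations in polar coordinates. The main argument is
the proof of Theorem \ref{restr} in Section 3. That section recovers
Theorems 3.9, 3.10, and 3.12 of \cite{R}. In Section 4 we deduce
Theorem \ref{main} and its counterpart for Definition \ref{d1}, which
is Theorem 5.11 of \cite{R}. We also include the closure theorem
\cite[Theorem 5.8]{R}, which is independent of the results on
sections. The Appendix constructs the classical analytic continuation
on which Definition \ref{d2} rests. No result of \cite{R} is used in
the proofs. Its statements are numbered as in the arXiv version.

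\section{Preliminaries}

\subsection{Notation}
The unit sphere of a subspace $V$ is $S_V$. Integrals over spheres are
taken with respect to surface measure, which is counting measure if
$\dim V=1$, and $\sigma_{n-1}=2\pi^{n/2}/\Gamma(n/2)$ is the area of
$\sn$. We write $C_e(S_V)$ for the even continuous functions,
$\M_{e+}(S_V)$ for the even non-negative finite Borel measures, and
$\Sch(V)$ for the Schwartz space. The orthogonal projection onto $V$
is $P_V$. Once $\eta\in G_{n,m}$ is fixed, we write $x=(x',x'')$ with
$x'=P_\eta x$ and $x''=P_{\eta^\perp}x$.

\subsection{Basic integral transforms}
For $\vp\in C^\infty(\sn)$, $y\neq0$, and $\re\lam<1$, put
\begin{equation}\label{C}
(C_\lam\vp)(y)=\frac1{\Gamma((1-\lam)/2)}
\int_{\sn}|\theta\cdot y|^{-\lam}\vp(\theta)\,d\theta .
\end{equation}
This expression extends to an entire function of $\lam$, which is
continuous and homogeneous of degree $-\lam$ in $y$
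(Lemma \ref{ac}). For $f\in C_e(\sn)$ and a finite, possibly complex,
measure $\mu$, the equality $f=C_\lam\mu$ means that
\begin{equation}\label{weak}
\int_{\sn}f\vp\,d\theta=\int_{\sn}C_\lam\vp\,d\mu
\qquad\text{for all }\vp\in C^\infty(\sn).
\end{equation}
If $d\mu=g\,d\theta$, we write $f=C_\lam g$. For smooth $g$ this
agrees with the pointwise definition, by symmetry of the kernel and
analytic continuation. The corresponding operator on $S_\eta$ is
denoted by $C^\eta_\lam$.

The operators of \cite{R}, acting on functions, are
\begin{equation}\label{dict}
M^{1-\lam}=\frac{\Gamma(\lam/2)}{2\pi^{(n-1)/2}}\,C_\lam,\qquad
\tilde M^{1+2\ell}=\frac{\Gamma(\ell+1/2)}{\sigma_{n-1}}\,C_{-2\ell},
\end{equation}
where $\lam\neq0,-2,-4,\dots$ and $\ell\in\N$. Thus the family
$C_\lam$ covers both.

\medskip
{\bf Historical notes.} The family \eqref{C} was studied by
Semyanistyi \cite{Se}. Schwartz test functions are the standard tool
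in Koldobsky's theory of embeddings in $L_p$ with $p<0$ \cite{K}. The
operator $T^\lam$ defined below is the weighted spherical projection
$\pi_{\eta,-\lam}$ of Goodey, Kiderlen, and Weil \cite{GKW}; a
multiple of it appears in \cite{R}. Concentration on a subsphere by
means of flattened ellipsoids was used by Grinberg and Zhang
\cite{GZ}.

\subsection{Auxiliary statements}
We first restate \eqref{weak} on $\R^n$. For $\phi\in\Sch(\R^n)$,
$y\ne0$, and $\re\lam<1$, set
\[
\phi^\sharp(y)=\frac1{\Gamma((1-\lam)/2)}
\int_{\R^n}|x\cdot y|^{-\lam}\phi(x)\,dx .
\]

\begin{lemma}\label{test}
The function $\phi^\sharp(y)$ continues analytically to $\re\lam<n$,
and is continuous and homogeneous of degree $-\lam$ in $y\neq0$. Let
$\re\lam<n$, and extend $f\in C_e(\sn)$ homogeneously with degree
$-\lam$. Then $f=C_\lam\mu$ if and only if
\begin{equation}\label{flat}
\int_{\R^n}f\phi\,dx=\int_{\sn}\phi^\sharp\,d\mu
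\qquad\text{for all }\phi\in\Sch(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\vp_\lam(\theta)=\int_0^\infty r^{n-\lam-1}\phi(r\theta)\,dr$.
For $\re\lam<n$ this is a holomorphic function of $\lam$ with values
in each $C^j(\sn)$. In polar coordinates,
$\int_{\R^n}f\phi\,dx=\int_{\sn}f\vp_\lam\,d\theta$, and
$\phi^\sharp=C_\lam\vp_\lam$ when $\re\lam<1$. The last formula
provides the continuation. Hence \eqref{flat} is \eqref{weak} with
$\vp=\vp_\lam$. Every $\vp\in C^\infty(\sn)$ arises in this way: take
$\phi(r\theta)=\chi(r)\vp(\theta)$, where $\chi\in C_c^\infty(0,\infty)$
and $\int_0^\infty r^{n-\lam-1}\chi(r)\,dr=1$.
\end{proof}

An identity for $\phi^\sharp$ need only be checked for $\re\lam<1$,
where the integrals converge absolutely. For instance,
$\int_\R|t|^{-\lam}e^{-\pi t^2}dt=\pi^{(\lam-1)/2}\,\Gamma((1-\lam)/2)$
gives
\begin{equation}\label{gauss}
\big(e^{-\pi|\cdot|^2}\big)^\sharp(y)=\pi^{(\lam-1)/2}\,|y|^{-\lam}.
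\end{equation}

The second lemma serves to compute densities.

\begin{lemma}\label{cyl}
Let $V=E\oplus F$ be an orthogonal sum of nonzero subspaces, and let
$h$ be a Borel function on $V\setminus F$, homogeneous of degree
$-\dim V$. Then
\[
\int_{S_V}h(\theta)\,d\theta=\int_{S_E}\int_F h(u+z)\,dz\,du,
\]
provided that $h\ge0$ or that one side is finite for $|h|$.
\end{lemma}

\begin{proof}
Integrate $h$ over $\{x\in V:1<|P_Ex|<2\}$. Polar coordinates give
$\log2$ times the left side. The coordinates $x=r(u+z)$, in which
$dx=r^{\dim V-1}dr\,du\,dz$, give $\log2$ times the right side.
\end{proof}

Let $\eta\in G_{n,m}$ and $\re\lam<m$. Extend $g\in C_e(\sn)$
homogeneously with degree $\lam-n$, and put
\begin{equation}\label{T}
(T^\lam g)(u)=\int_{\eta^\perp}g(u+z)\,dz,\qquad u\in S_\eta .
\end{equation}
The integrand is $O((1+|z|)^{\re\lam-n})$, and $n-\re\lam>n-m$.
Therefore $T^\lam g\in C_e(S_\eta)$. This function is positive if $g$
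is positive, and smooth if $g$ is smooth, since derivatives of $g$
decay at least as fast. For $\omega\in L^1(S_\eta)$, Lemma \ref{cyl}
yields
\begin{equation}\label{adj}
\int_{\sn}\omega\Big(\frac{\theta'}{|\theta'|}\Big)
|\theta'|^{-\lam}g(\theta)\,d\theta=\int_{S_\eta}\omega\,T^\lam g\,du,
\end{equation}
and both integrals converge absolutely.

\section{Restriction Theorems}

\begin{theorem}\label{restr}
Let $1<m<n$, $\eta\in G_{n,m}$, $f\in C_e(\sn)$, and $f=C_\lam\mu$.

{\rm (i)} Suppose that $\lam<m$, $\lam\neq0$, and
$\mu\in\M_{e+}(\sn)$. Then
\begin{equation}\label{nu}
\int_{S_\eta}\omega\,d\nu=\int_{\theta'\neq0}
\omega\Big(\frac{\theta'}{|\theta'|}\Big)|\theta'|^{-\lam}\,d\mu(\theta),
\qquad\omega\in C(S_\eta),
\end{equation}
defines a measure $\nu\in\M_{e+}(S_\eta)$, and
$f|_{S_\eta}=C^\eta_\lam\nu$.

{\rm (ii)} Suppose that $\re\lam<m$ and $d\mu=g\,d\theta$, where
$g\in C_e(\sn)$ may be complex-valued. Then
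$f|_{S_\eta}=C^\eta_\lam T^\lam g$.
\end{theorem}

\begin{proof}
We treat the two parts together. Put $a=\re\lam$, and extend $f$
homogeneously with degree $-\lam$.

STEP 1. Fix $\psi\in\Sch(\eta)$, and let
$\phi(x)=\psi(x')e^{-\pi|x''|^2}$. Apply \eqref{flat} to
$\e^{m-n}\phi(x',x''/\e)$, $0<\e\le1$, and replace $x''$ by $\e x''$
on both sides. Since
$(x',\e x'')\cdot\theta=x\cdot(\theta',\e\theta'')$, we get
\begin{equation}\label{key}
\int_{\R^n}f(x',\e x'')\,\phi(x)\,dx
=\int_{\sn}\phi^\sharp(\theta',\e\theta'')\,d\mu(\theta).
\end{equation}
Both $H=f$ and $H=\phi^\sharp$ are continuous and homogeneous of
degree $-\lam$ off the origin. As $|x'|\le|(x',\e x'')|\le|x|$, both
satisfy
\begin{equation}\label{dom}
|H(x',\e x'')|\le c\,(|x'|^{-a}+|x|^{-a}),\qquad x'\ne0,
\end{equation}
with $c$ independent of $\e$. Because $a<m$, this majorant is
integrable against $|\phi|\,dx$. Hence the left side of \eqref{key}
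tends to $\int_\eta f\psi\,dx'$ as $\e\to0$.

STEP 2. We claim that
$\int_{\theta'\ne0}|\theta'|^{-a}\,d|\mu|<\infty$, and that the set
$\{\theta'=0\}$ contributes nothing to \eqref{key} in the limit. In
case (ii) this set is null, and the integral is finite by \eqref{adj}.
In case (i) with $\lam<0$, the integrand is bounded, and the set
contributes $O(\e^{-\lam})$. In case (i) with $\lam>0$, use Step 1
with $\psi(x')=e^{-\pi|x'|^2}$. By \eqref{gauss} and monotone
convergence,
\[
\int_{\sn}|\theta'|^{-\lam}\,d\mu(\theta)
=\pi^{(1-\lam)/2}\int_\eta f(x')e^{-\pi|x'|^2}dx'<\infty .
\]
The integrand on the left is $+\infty$ on $\{\theta'=0\}$, so this set
is $\mu$-null. The claim follows, and \eqref{nu} defines a finite even
measure $\nu$ in both cases.

STEP 3. Return to an arbitrary $\psi$. By Step 2 and \eqref{dom},
dominated convergence applies to the right side of \eqref{key} as
well. Integrating out $x''$ shows that
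$\phi^\sharp(y',0)=\psi^\sharp(y')$, where $\psi^\sharp$ is formed in
$\eta$. Thus
\[
\int_\eta f\psi\,dx'
=\int_{\theta'\neq0}\psi^\sharp(\theta')\,d\mu(\theta)
=\int_{S_\eta}\psi^\sharp\,d\nu ,
\]
the second equality holding by homogeneity and \eqref{nu}. This is
\eqref{flat} in $\eta$, so $f|_{S_\eta}=C^\eta_\lam\nu$. In case (i)
$\nu$ is non-negative. In case (ii) $d\nu=T^\lam g\,du$ by
\eqref{adj}.
\end{proof}

For transforms with values on a Grassmannian, the restriction formulas
need no limit at all.

\begin{corollary}\label{radon}
Let $g\in C_e(\sn)$, $1\le k<m<n$, and $\eta\in G_{n,m}$. Let
$\xi\subset\eta$ be a $k$-dimensional subspace. Then, for $\re\lam<k$,
\begin{equation}\label{gcos}
\int_{\sn}|P_\xi\theta|^{-\lam}g(\theta)\,d\theta
=\int_{S_\eta}|P_\xi u|^{-\lam}(T^\lam g)(u)\,du .
\end{equation}
Moreover,
\begin{equation}\label{rad}
\int_{S_{\xi^\perp}}g(\theta)\,d\theta
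=\int_{S_{\xi^\perp\cap\eta}}(T^kg)(u)\,du .
\end{equation}
\end{corollary}

\begin{proof}
Since $P_\xi\theta=P_\xi\theta'$, formula \eqref{gcos} is \eqref{adj}
with $\omega(u)=|P_\xi u|^{-\lam}$. Formula \eqref{rad} is
Lemma \ref{cyl} for $\xi^\perp=(\xi^\perp\cap\eta)\oplus\eta^\perp$,
with $g$ extended homogeneously with degree $k-n$.
\end{proof}

\begin{remark}
Let us match these statements with \cite{R}. Lemma \ref{cyl}, applied
to $V=\R u\oplus\eta^\perp$ and $h(x)=g(x)|u\cdot x|^{m-\lam-1}$,
gives
\begin{equation}\label{Tsph}
(T^\lam g)(u)=\frac12\int_{S_V}g(w)\,|u\cdot w|^{m-\lam-1}\,dw .
\end{equation}
So the operator $T^\lam_\eta$ of \cite{R} is $\pi^{(m-n)/2}T^\lam$,
and Corollary \ref{radon} is \cite[Theorem 3.9]{R}. By \eqref{dict},
Theorem \ref{restr} contains all three parts of
\cite[Theorem 3.12]{R}, subject to the correction of a constant noted
in Section 4.1. For smooth $g$, both sides in
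Theorem \ref{restr}(ii) are continuous, so the equality is pointwise.
This is \cite[Theorem 3.10]{R}, complex $\lam$ included.
\end{remark}

\section{$\lam$-intersection bodies}

\subsection{Definitions and comments}
Put $s_\lam=1$ for $\lam>0$, and $s_\lam=\Gamma(\lam/2)$ for $\lam<0$,
$\lam\notin-2\N$. In \cite{R} the class $\I^n_\lam$ is defined by
$s_\lam\rho_K^\lam=M^{1-\lam}\mu$, or by
$\rho_K^\lam=\tilde M^{1-\lam}\mu$ if $\lam\in-2\N$. By \eqref{dict},
either condition is that of Definition \ref{d2} after $\mu$ is
multiplied by a positive number. In the same way, the normalization of
$\IB_\lam(L)$ in \cite{R} corresponds to
\begin{equation}\label{b}
b_{\lam,n}=
\begin{cases}
\dfrac{\pi^{1/2-\lam}\,|\lam|\,\Gamma(\lam/2)}{2s_\lam\,(n-\lam)},
&\lam\notin-2\N,\\[3mm]
\Gamma((1-\lam)/2)/\sigma_{n-1},&\lam\in-2\N .
\end{cases}
\end{equation}
The ratio $b_{\lam,n}/b_{\lam,m}$ equals $(m-\lam)/(n-\lam)$ in the
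first case and $\sigma_{m-1}/\sigma_{n-1}$ in the second. With
\eqref{Tsph}, this turns \eqref{L} into the formula of
\cite[Theorem 5.12]{R}, apart from two slips in the printed constants.

{\bf 1.} Definition 5.7 of \cite{R} has $\lam$ where \eqref{b} has
$|\lam|$. For $\lam<0$ that would make $\rho_K^\lam$ negative. The
ratio is not affected.

{\bf 2.} For $\lam\in-2\N$, Theorems 3.12(iii) and 5.12 of \cite{R}
have $\pi^{(m-n)/2}$ in place of $\sigma_{m-1}/\sigma_{n-1}$. The
discrepancy amounts to a dilation of $\tilde L$. As a check, let
$\lam=-2$ and let $L$ be the unit ball. Then $\rho_K^{-2}=1/n$, so the
ball $\tilde L$ must satisfy $\rho_{\tilde L}^{m+2}=m/n$. This is the
value given by \eqref{L}.

\subsection{Central sections}

\begin{proof}[Proof of Theorem \ref{main}]
The radial function of $K\cap\eta$ is $\rho_K|_{S_\eta}$. So part (i)
is Theorem \ref{restr}(i) with $f=\rho_K^\lam$. For part (ii), the
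right side of \eqref{L} is
$(b_{\lam,n}/b_{\lam,m})\,T^\lam\rho_L^{n-\lam}$. This function is
positive, even, and continuous, so $\tilde L$ is an origin-symmetric
star body in $\eta$. By Theorem \ref{restr}(ii),
\[
\rho_K^\lam|_{S_\eta}=b_{\lam,n}C^\eta_\lam T^\lam\rho_L^{n-\lam}
=b_{\lam,m}C^\eta_\lam\rho_{\tilde L}^{m-\lam}.\qedhere
\]
\end{proof}

The statement for Definition \ref{d1} is equally direct.

\begin{theorem}
Let $1\le k<m<n$ and $\eta\in G_{n,m}$. If $K$ is the $k$-intersection
body of $L$, then $K\cap\eta$ is the $k$-intersection body, in $\eta$,
of the body $\tilde L$ given by \eqref{L} with $\lam=k$.
\end{theorem}

\begin{proof}
Let $\xi\subset\eta$ have dimension $k$. By \eqref{rad},
\begin{align*}
\vol_k(K\cap\xi)&=\vol_{n-k}(L\cap\xi^\perp)
=\frac1{n-k}\int_{S_{\xi^\perp}}\rho_L^{n-k}\,d\theta\\
&=\frac1{m-k}\int_{S_{\xi^\perp\cap\eta}}\rho_{\tilde L}^{m-k}\,du
=\vol_{m-k}(\tilde L\cap\xi^\perp).\qedhere
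\end{align*}
\end{proof}

\subsection{Closure in the radial metric}
Formula \eqref{gauss} also shortens the proof of
\cite[Theorem 5.8]{R}. The compactness and smoothing arguments are
standard; cf.\ \cite{GZ} and \cite[Section 2]{Mi}. They apply to
$\lam\in-2\N$ too, where \cite{R} obtains only one inclusion.

\begin{theorem}
Let $\lam<n$, $\lam\ne0$. The class $\I^n_\lam$ is closed in $\K^n$
under uniform convergence of radial functions. The bodies
$K=\IB_\lam(L)$ with $\rho_K,\rho_L\in C^\infty(\sn)$ are dense in it.
\end{theorem}

\begin{proof}
Let $K_j\to K$ and $\rho_{K_j}^\lam=C_\lam\mu_j$ with
$\mu_j\in\M_{e+}(\sn)$. By \eqref{flat} and \eqref{gauss}, the masses
\[
\mu_j(\sn)=\pi^{(1-\lam)/2}\int_{\R^n}\|x\|_{K_j}^{-\lam}
e^{-\pi|x|^2}dx
\]
are bounded. A subsequence of $\mu_j$ therefore converges weak$^*$ to
some $\mu\in\M_{e+}(\sn)$. Passing to the limit in \eqref{weak} gives
$\rho_K^\lam=C_\lam\mu$.

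Now let $\rho_K^\lam=C_\lam\mu$ with $\mu\in\M_{e+}(\sn)$; note that
$\mu\ne0$. Choose smooth, strictly positive probability densities
$w_j$ on $SO(n)$ that concentrate at the identity. Average the
rotations of $\rho_K^\lam$ and of $\mu$ against $w_j$. This gives a
function $f_j$ and a density $g_j$, both smooth, even, and strictly
positive, and $f_j\to\rho_K^\lam$ uniformly. Since $C_\lam$ commutes
with rotations, $f_j=C_\lam g_j$. Define $K_j$ and $L_j$ by
$\rho_{K_j}^\lam=f_j$ and $b_{\lam,n}\rho_{L_j}^{n-\lam}=g_j$. Then
$K_j=\IB_\lam(L_j)$ and $K_j\to K$.
\end{proof}

\section{Appendix}

The following fact is needed to make sense of Definition \ref{d2}, and
so underlies every proof of Theorem \ref{main}. We include the usual
argument; cf.\ \cite[Chapter 1]{GS}.

\begin{lemma}\label{ac}
For each $N\in\N$, the family \eqref{C} extends holomorphically to
$\re\lam<2N+1$ as a family of bounded operators
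$C^{2N}(\sn)\to C(\sn)$.
\end{lemma}

\begin{proof}
For $y\in\sn$, the integral in \eqref{C} equals
$\int_{-1}^1|t|^{-\lam}\Phi_y(t)\,dt$, where
\[
\Phi_y(t)=(1-t^2)^{(n-3)/2}\int_{S_{y^\perp}}
\vp\big(ty+\sqrt{1-t^2}\,v\big)\,dv .
\]
The part over $1/2<|t|<1$ is entire in $\lam$. For $|t|\le1/2$, the
$t$-derivatives of $\Phi_y$ up to order $2N$ are continuous in $(t,y)$
and bounded by a multiple of $\|\vp\|_{C^{2N}}$. On this interval,
subtract from $\Phi_y$ its Taylor polynomial of degree $2N-1$ at
$t=0$. The remainder is $O(t^{2N})$, so its integral is holomorphic
for $\re\lam<2N+1$. The polynomial contributes
\[
\sum_{j=0}^{N-1}\frac{\Phi_y^{(2j)}(0)}{(2j)!}\,
\frac{2^{\lam-2j}}{2j+1-\lam},
\]
and the poles of this sum are cancelled by the zeros of
$1/\Gamma((1-\lam)/2)$. All bounds are uniform in $y$ and locally
uniform in $\lam$.
\end{proof}

\end{document}
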